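\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{concl}{Conclusion}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\h}{\mathrm{h}}
\newcommand{\T}{\mathbb{T}^2}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XL}{\mathcal{X}_{\mathrm{Lip}}}
\newcommand{\Hk}{\mathcal{H}^k}
\newcommand{\mN}{m_{\mathrm{N}}}

\begin{document}
\begin{frontmatter}
\title{On the Minimum Potential Energy Principle at and below the Critical Field in Non-resistive Magnetohydrodynamic Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Consider a layer of incompressible non-resistive magnetohydrodynamic fluid with a Rayleigh--Taylor density profile, crossed by a uniform field $\bar M$. Jiang and Jiang proved that the flat rest state locally minimizes the potential energy if $|\bar M_3|$ exceeds a threshold $\mN$, and does not if $|\bar M_3|<\mN$. We determine, for every field strength, all bi-Lipschitz configurations that minimize the energy among uniformly close volume-preserving ones. The flat state is the only candidate, so below the threshold there is no such minimizer. For planar configurations of any size, and for configurations with small gradient, this remains true when only nearby diffeomorphisms compete. We also settle the critical case of the energy criterion. At $|\bar M_3|=\mN$ the flat state is a strict local minimizer in the Lipschitz norm for every profile. Unless one explicit integral vanishes, it is not a local minimizer in any H\"older norm of exponent below one. For analytic profiles we find the exact exponent.
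\end{abstract}
\end{frontmatter}

\section{Introduction}

That a magnetic field can hold back a buoyancy-driven instability has been known since the linear theory of Chandrasekhar \cite{Ch}. For the Rayleigh--Taylor (abbr. RT) instability of a viscous non-resistive magnetohydrodynamic (abbr. MHD) fluid in a layer, the outcome is decided by the vertical component $\bar M_3$ of the impressed field. For two superposed fluids, Wang identified its critical value \cite{W1}, and proved nonlinear stability above this value and instability below it \cite{W2}. Jiang and Jiang \cite{JJ0} did the same for a continuous density, that is, for the nonhomogeneous magnetic RT (abbr. NMRT) problem, whose threshold is denoted by $\mN$. The theory has since been carried over to thermal convection \cite{JJ2} and to horizontal fields \cite{JJZ}.

In \cite{JJ}, Jiang and Jiang explained these criteria by the minimum potential energy principle. Their Theorem 3.1 says that the flat rest state is a local minimum of the magnetic plus gravitational energy when $|\bar M_3|>\mN$, and is not one when $|\bar M_3|<\mN$. They left the case $|\bar M_3|=\mN$ undecided. They also expected that below the threshold the flow tends to another rest state, whose potential energy is minimal. This article studies the energy in these two situations. We now describe the results.

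First, we classify the local minimizers. Among bi-Lipschitz configurations of any size, only the flat state can minimize the energy in a uniform neighbourhood of volume-preserving configurations, and we give a necessary and sufficient condition for it to do so (Theorem \ref{thm1}). In this sense the expected second state does not exist.

Second, we treat the critical field, where the answer depends on the norm (Theorem \ref{thm2}). A thin bundle of field lines, lifted by a small height $a$, in general releases energy of order $|a|^3$ per unit cross-section. If the bundle has width $r$, incompressibility and the no-slip condition force it to spend at least $ca^2r$ near one wall. Therefore Lipschitz-small displacements always raise the energy, while H\"older-small ones may lower it. In particular, in the Sobolev class of \cite{JJ} the flat state is a local minimizer if and only if $|\bar M_3|\geqslant\mN$.

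Third, the competitors used for Theorem \ref{thm1} are not one-to-one, so we also study minimality among nearby diffeomorphisms. In this weaker sense we exclude all non-flat states that are planar or have small gradient. For a vertical field we exclude non-flat global minimizers as well (Theorem \ref{thm3}). The theorems are stated in Section \ref{sec2} and proved in Section \ref{sec3}. Section \ref{sec4} concerns two superposed fluids.

Several of our ideas have precedents. The release of energy by thin flat flux tubes near marginal stability, through a cubic term, was found by asymptotic methods for a compressible atmosphere by Cowley and Artun \cite{CA} and Cowley et al.\ \cite{CCHW}; see \cite{HWC} for related work on metastability. Superposing two configurations is the basic operation on Brenier's generalized flows \cite{B1,Sh}, and our rigidity argument is modelled on the uniqueness of the pressure for such flows \cite{B2}. Lemma \ref{lemV} is a form of the ballooning criterion \cite{DG}. Testing a second variation with derivatives of the solution is familiar from Casten and Holland \cite{CH}. Three-dimensional instability of curved planar equilibria was found for the Parker problem by Ass\'eo et al.\ \cite{As}. Without gravity, Aly \cite{Aly} proved that a smooth force-free field in a star-shaped cylinder is uniform if it is topologically equivalent to a uniform field.

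We close this section with the notation.

(1) $\T:=\mathbb R^2/(2\pi L_1\mathbb Z\times2\pi L_2\mathbb Z)$ and $\Omega:=\T\times(0,h)$. The two components of $\partial\Omega$ are the walls. For a vector $f$ we put $f_\h:=(f_1,f_2)$. We write $\|\cdot\|_0$ for the norm of $L^2(\Omega)$ and $\|\cdot\|_\infty$ for the essential supremum. The image of Lebesgue measure under a map $\zeta$ is $\zeta_\#\mathrm dy$. The letters $c$ and $C$ denote positive constants.

(2) Throughout, $\bar M$ is a constant vector with $\bar M_3\ne0$, and
\[
\vec n:=\bar M/\bar M_3,\qquad D:=\vec n\cdot\nabla,\qquad m:=\lambda\bar M_3^2,
\]
where $\lambda$ is the constant in \eqref{mhd}. The line coordinates of $y$ are $\xi:=y_\h-y_3\vec n_\h\in\T$ and $s:=y_3$. The field lines of $\bar M$ are the sets $\xi=\mathrm{const}$, and we have $D=\partial_s$ and $\mathrm dy=\mathrm d\xi\,\mathrm ds$.

\section{Minimal states of the NMRT problem}\label{sec2}

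\subsection{The potential energy}

The motion is governed by
\begin{equation}\label{mhd}
\begin{cases}
\rho_t+v\cdot\nabla\rho=0,\qquad M_t+v\cdot\nabla M=M\cdot\nabla v,\\
\rho v_t+\rho v\cdot\nabla v+\nabla p-\mu\Delta v=\lambda(\nabla\times M)\times M-\rho ge_3,\\
\operatorname{div}v=\operatorname{div}M=0,\qquad v|_{\partial\Omega}=0,
\end{cases}
\end{equation}
with positive constants $\lambda,\mu,g$. The flat rest state is $(\rho,v,M)=(\bar\rho(x_3),0,\bar M)$. Until Section \ref{sec4} we assume that $\bar\rho\in C^2[0,h]$ and that $\bar\rho'>0$ somewhere. We extend $\bar\rho$ to a compactly supported $C^2$ function on $\mathbb R$. The threshold is \cite[Lemma 4.5]{JJ}
\begin{equation}\label{mN}
\mN^2=\sup_{0\neq\psi\in H^1_0(0,h)}\frac{g\int_0^h\bar\rho'\psi^2\dd s}{\lambda\int_0^h\psi'^2\dd s}>0.
\end{equation}

If the particle $y$ is moved to $\zeta(y)=y+\eta(y)$, it carries the density $\bar\rho(y_3)$ and the field $\bar M_3D\zeta$. The potential energy then changes by
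\begin{equation}\label{E}
E(\eta):=\int_\Omega\Big(\frac m2|D\eta|^2+g\bar\rho\,\eta_3\Big)\dd y .
\end{equation}
The sum of $E$ and the kinetic energy does not increase along classical solutions of \eqref{mhd}, see \cite[Section 3.1]{JJ}. We use three classes of displacements.
\begin{itemize}
\item $\X$ consists of the bounded measurable $\varpi:\Omega\to\mathbb R^3$ such that $\varpi\in H^1_0(0,h)$ on almost every field line, $D\varpi\in L^2(\Omega)$, and $y+\varpi$ is a measure-preserving map of $\overline\Omega$ into itself.
\item $\XL$ consists of the Lipschitz $\varpi\in\X$ for which $y+\varpi$ has a Lipschitz inverse.
\item For $k\geqslant3$, $\Hk$ consists of the $\varpi\in H^1_0(\Omega)\cap H^k(\Omega)$ for which $y+\varpi$ is a homeomorphism of $\mathbb R^2\times[0,h]$ with Jacobian $1$. This is the class $H^{k,1}_{0,*}$ of \cite{JJ}.
\end{itemize}
Since $H^3(\Omega)\subset C^1(\overline\Omega)$, we have $\Hk\subset\XL\subset\X$.

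Let $R$ be a primitive of $\bar\rho$. Define the energy of a single field line by
\[
I(\psi):=\int_0^h\Big(\frac m2\psi'^2-U(s,\psi)\Big)\dd s,\qquad U(s,\tau):=g\big(R(s+\tau)-R(s)-\bar\rho(s)\tau\big).
\]
For $\varpi\in\X$ we have $\int_\Omega R(y_3+\varpi_3)\dd y=\int_\Omega R(y_3)\dd y$, and hence
\begin{equation}\label{EI}
E(\varpi)=\frac m2\|D\varpi_\h\|_0^2+\int_{\T}I(\varpi_3(\xi,\cdot))\dd\xi .
\end{equation}
The right-hand side is the functional $\delta^{\mathrm N}_{E_{\mathrm P}}$ of \cite{JJ}.

\begin{definition}
A state $\eta\in\X$ is \emph{minimal} if $E(\varpi)\geqslant E(\eta)$ for all $\varpi\in\X$ with $\|\varpi-\eta\|_\infty$ sufficiently small. A state $\eta\in\Hk$ is \emph{weakly minimal} if $E(\varpi)\geqslant E(\eta)$ for all $\varpi\in\Hk$ with $\|\varpi-\eta\|_{H^k}$ sufficiently small.
\end{definition}

A minimal state in $\Hk$ is weakly minimal. The two notions correspond to the two halves of \cite[Theorem 3.1]{JJ}. For $|\bar M_3|>\mN$, that theorem gives the positivity of \eqref{EI} at every uniformly small non-zero $\varpi\in H^1_0$, whether or not $y+\varpi$ is injective. For $|\bar M_3|<\mN$, it says that $0$ is not weakly minimal.

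Suppose that $|\bar M_3|=\mN$. Then $-m\partial_s^2-g\bar\rho'$ has first Dirichlet eigenvalue $0$. Let $\psi_0>0$ be the eigenfunction with mean value $1$. By Lemma \ref{lemL} below, for small $a$ there is a unique small pair $(\Psi_a,\Lambda(a))\in C^2[0,h]\times\mathbb R$ such that
\begin{equation}\label{ode}
\begin{gathered}
-m\Psi_a''-g\big(\bar\rho(s+\Psi_a)-\bar\rho(s)\big)=\Lambda(a),\\
\Psi_a(0)=\Psi_a(h)=0,\qquad \frac1h\int_0^h\Psi_a\dd s=a.
\end{gathered}
\end{equation}
We put $W(a):=I(\Psi_a)$. This is the least energy of a slightly displaced line with mean lift $a$, and
\begin{equation}\label{W3}
W(a)=-\frac{ga^3}{6}\int_0^h\bar\rho''\psi_0^3\dd s+o(a^3).
\end{equation}

\subsection{Main results}

\begin{thm}\label{thm1}
A state $\eta\in\XL$ is minimal if and only if $\eta=0$ and one of the following holds:
\begin{enumerate}
\item[(1)] $|\bar M_3|>\mN$;
\item[(2)] $|\bar M_3|=\mN$ and $W\geqslant0$ in a neighbourhood of $0$.
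\end{enumerate}
In both cases the minimum is strict. In particular, if $|\bar M_3|<\mN$, then no state in $\XL$ is minimal.
\end{thm}

Both outcomes occur at the critical field. For a linear profile $W\equiv0$. For an exponential profile $W$ changes sign, by \eqref{W3}. The next theorem says exactly how much minimality survives when $W$ takes negative values. For $\varpi\in\X$ let
\[
a_\varpi(\xi):=\frac1h\int_0^h\varpi_3(\xi,s)\dd s .
\]

\begin{thm}\label{thm2}
Let $|\bar M_3|=\mN$ and $0<\alpha\leqslant1$.
\begin{enumerate}
\item[(1)] Suppose that $W(a)\geqslant-C|a|^{2+1/\alpha}$ for small $a$, which is always true for $\alpha=1$. Then there is $\varepsilon>0$ such that $E(\varpi)>0$ for every non-zero $\varpi\in\X$ with
\[
\|\varpi_3\|_\infty+\|a_\varpi\|_{C^{0,\alpha}(\T)}\leqslant\varepsilon .
\]
\item[(2)] Suppose that $W(a)\leqslant-c|a|^p$ for all small $a$ of one sign, where $p<2+1/\alpha$. Then there are smooth $\varpi^j\in\bigcap_k\Hk$ such that
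\[
E(\varpi^j)<0,\qquad \|\varpi^j\|_{C^{0,\alpha}(\overline\Omega)}+\|D\varpi^j\|_\infty\to0 .
\]
\end{enumerate}
\end{thm}

\begin{rem}
If $\int_0^h\bar\rho''\psi_0^3\dd s\neq0$, then (2) applies with $p=3$ to every $\alpha<1$, so the Lipschitz norm is optimal. If $\bar\rho$ is real analytic on $[0,h]$, then $W$ is analytic near $0$ and the classification is complete. Either $W\geqslant0$ near $0$, or the leading term $w_pa^p$ of $W$ takes negative values. In the second case the flat state is a local minimizer in $C^{0,\alpha}$ exactly when $\alpha\geqslant1/(p-2)$.
\end{rem}

\begin{rem}
For fixed $\vec n$, $E$ is non-decreasing in $m$. So assertion (1) with $\alpha=1$ holds with a single $\varepsilon$ for all $|\bar M_3|\geqslant\mN$. Also, $E(\eta)\geqslant-C\|\eta_3\|_0^2$ on $\X$ by \eqref{EI}. Hence, for a classical solution of \eqref{mhd} released from rest at a configuration $\varpi^j$ of assertion (2), $\|\eta_3(t)\|_0$ stays above a positive constant as long as the solution exists.
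\end{rem}

In the third theorem all competitors are diffeomorphisms.

\begin{thm}\label{thm3}
Let $k\geqslant3$. The flat state is weakly minimal if and only if $|\bar M_3|\geqslant\mN$. Moreover, a state $\eta\in\Hk$ vanishes identically in each of the following cases:
\begin{enumerate}
\item[(1)] $\eta$ is weakly minimal, $\bar M_2=0$ and $\partial_2\eta=0$;
\item[(2)] $\eta$ is weakly minimal and $\|\nabla\eta\|_\infty\leqslant\varepsilon_0$, where $\varepsilon_0>0$ depends only on $\Omega$ and on upper bounds for $|\vec n|$ and $g\|\bar\rho'\|_\infty/m$;
\item[(3)] $\bar M$ is vertical and $\eta$ minimizes $E$ on $\{\varpi\in\Hk:\|\varpi\|_\infty\leqslant K\}$ for some $K\in(0,\infty]$.
\end{enumerate}
\end{thm}

Note that $\varepsilon_0$ does not shrink as $|\bar M_3|\to\mN$. The physical content of the theorems is as follows.

\begin{concl}
The flat state remains an energy minimum at the critical field, provided that the displacements have small gradient. Below the critical field, no other bi-Lipschitz state takes over as a minimal state. If a flow tends to a minimal state at all, its flow map must degenerate in the limit.
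\end{concl}

\begin{rem}
We do not know whether a large, fully three-dimensional state can be weakly minimal. Our results concern the energy, and we make no claim about global existence for \eqref{mhd} at the critical field.
\end{rem}

\section{Proof of Theorems \ref{thm1}--\ref{thm3}}\label{sec3}

\subsection{Preliminary results}

We begin with a single field line.

\begin{lem}\label{lemL}
Let $|\bar M_3|=\mN$. There are $\delta_0,r_0>0$ such that, for $|a|\leqslant\delta_0$, problem \eqref{ode} has a unique small solution. The map $a\mapsto\Psi_a\in C^2[0,h]$ is of class $C^2$, $\Psi_0=0$, $|\Lambda(a)|\leqslant Ca^2$, and \eqref{W3} holds. Furthermore,
\begin{equation}\label{fam}
\begin{gathered}
\|\Psi_a'-\Psi_{\tilde a}'\|_\infty\leqslant C|a-\tilde a|,\\
\Psi_a'\leqslant-c|a|\quad\text{on }(0,r_0)\text{ if }a<0,\quad\text{and on }(h-r_0,h)\text{ if }a>0 .
\end{gathered}
\end{equation}
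If $\psi\in H^1_0(0,h)$ has mean value $a$ and $\|\psi\|_\infty\leqslant\delta_0$, then
\begin{equation}\label{conv}
I(\psi)\geqslant W(a)+c\int_0^h|\psi'-\Psi_a'|^2\dd s .
\end{equation}
\end{lem}

\begin{proof}
The form $q_0(\phi):=\int_0^h(m\phi'^2-g\bar\rho'\phi^2)\dd s$ is non-negative on $H^1_0(0,h)$ and vanishes only on $\mathbb R\psi_0$. By compactness,
\begin{equation}\label{coer}
q_0(\phi)\geqslant c\int_0^h\phi'^2\dd s\quad\text{if }\phi\text{ has mean value }0.
\end{equation}
The linearization of \eqref{ode} at zero sends $(\phi,\Lambda)$ to the pair formed by $-m\phi''-g\bar\rho'\phi-\Lambda$ and the mean value of $\phi$. It is Fredholm of index zero. For an element of its kernel, testing with $\psi_0$ gives $\Lambda=0$, and then $\phi=0$ by \eqref{coer}. The implicit function theorem yields a $C^2$ branch of solutions, which is analytic if $\bar\rho$ is.

Differentiating \eqref{ode} at $a=0$ gives $\partial_a\Psi_a|_{a=0}=\psi_0$ and $\Lambda'(0)=0$. Thus $\Lambda(a)=O(a^2)$ and $\Psi_a=a\psi_0+O(a^2)$ in $C^2$. Since $\psi_0'(0)>0>\psi_0'(h)$, we obtain \eqref{fam}. Next,
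\[
I(\Psi_a)=\frac12q_0(\Psi_a)-\frac g6\int_0^h\bar\rho''\Psi_a^3\dd s+o(a^3),\qquad q_0(\Psi_a)=q_0(\Psi_a-a\psi_0)=O(a^4),
\]
which gives \eqref{W3}.

Finally, $\phi:=\psi-\Psi_a$ has mean value zero, so $I'(\Psi_a)\phi=\Lambda(a)\int_0^h\phi\dd s=0$. On the segment from $\Psi_a$ to $\psi$ we have $I''[\phi,\phi]\geqslant q_0(\phi)-C\delta_0\int_0^h\phi^2\dd s$. For small $\delta_0$, \eqref{conv} follows from \eqref{coer}.
\end{proof}

The optimal profile $\Psi_a$ compresses the fluid at the wall towards which it moves. The next lemma measures the cost of avoiding this compression.

\begin{lem}\label{lemW}
Let $\{\Psi_a\}_{|a|\leqslant\delta_0}$ be any family of Lipschitz functions on $[0,h]$ that vanish at $0$ and $h$ and satisfy $\Psi_0=0$ and \eqref{fam}. There is $\delta_1>0$ with the following property. For $\varpi\in\X$ and a measurable function $a:\T\to[-\delta_1,\delta_1]$, set
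\[
\mathcal E(\xi):=\int_0^h\big|D\varpi(\xi,s)-\Psi'_{a(\xi)}(s)e_3\big|^2\dd s .
\]
\begin{enumerate}
\item[(1)] If $\mathcal E=0$ almost everywhere, then $\varpi=0$.
\item[(2)] For each $\alpha\in(0,1]$ and $K>0$ there is $\varepsilon>0$, independent of $\varpi$ and $a$, such that $\|a\|_{C^{0,\alpha}}\leqslant\varepsilon$ implies
\[
\int_{\T}\mathcal E\dd\xi\geqslant K\int_{\T}|a|^{2+1/\alpha}\dd\xi .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Decrease $r_0$ so that discs of radius $r_0$ embed in $\T$. We first find $\kappa,\delta_1\in(0,1/2)$ such that, for every disc $B=B(\xi_0,r)$ with $r\leqslant r_0$ and every $a_0$ with $0<|a_0|\leqslant\delta_1$,
\begin{equation}\label{loc}
\int_B|a-a_0|^2\dd\xi\leqslant\kappa^2a_0^2|B|\quad\Longrightarrow\quad\mathcal E_B:=\int_B\mathcal E\dd\xi\geqslant ca_0^2r^3 .
\end{equation}

Let $a_0<0$; for $a_0>0$ one uses the upper wall in the same way. Fix a smooth $\varphi\geqslant0$, compactly supported in $\{|\xi|<1,\ |s|<1\}$, with $\varphi(0)>0$. In line coordinates put $f:=\varphi((\xi-\xi_0)/r,s/r)$ and $Z:=B\times(0,r)$. Since $f\geqslant0$ and $y+\varpi$ preserves measure,
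\[
\int_Zf(y+\varpi)\dd y\leqslant\int_\Omega f\dd y=\int_Zf\dd y .
\]
As $|\nabla^2f|\leqslant Cr^{-2}$ everywhere, Taylor's formula gives
\begin{equation}\label{tay}
\int_Z\nabla f\cdot\varpi\dd y\leqslant Cr^{-2}\int_Z|\varpi|^2\dd y .
\end{equation}
Write $\varpi=\Psi_{a_0}(y_3)e_3+u$. Then $u$ vanishes at $s=0$. By Poincar\'e's inequality on each line, \eqref{fam} and the hypothesis in \eqref{loc},
\[
\|u\|_{L^2(Z)}\leqslant r\|Du\|_{L^2(Z)}\leqslant r\mathcal E_B^{1/2}+C\kappa|a_0|r^{5/2}.
\]
Moreover $\|\Psi_{a_0}\|_{L^2(Z)}\leqslant C|a_0|r^{5/2}$ and $\|\nabla f\|_{L^2(Z)}\leqslant Cr^{1/2}$. By \eqref{fam} again,
\[
\int_Z\partial_3f\,\Psi_{a_0}\dd y=-\int_Zf\,\Psi_{a_0}'\dd y\geqslant c|a_0|r^3 .
\]
Inserting these bounds in \eqref{tay}, we get
\[
c|a_0|r^3\leqslant C(\kappa+\delta_1)|a_0|r^3+Cr^{3/2}\mathcal E_B^{1/2}+C\mathcal E_B .
\]
For small $\kappa$ and $\delta_1$ this implies \eqref{loc}.

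(1) Suppose that $a\neq0$ on a set of positive measure. At an $L^2$-Lebesgue point $\xi_0$ with $a_0:=a(\xi_0)\ne0$, the hypothesis in \eqref{loc} holds for small $r$, so $\mathcal E_B>0$. Hence $\mathcal E=0$ forces $a=0$, and then $D\varpi=0$ and $\varpi=0$.

(2) Let $K_1$ be large and put $r(\xi):=K_1|a(\xi)|^{1/\alpha}$. Choose $\varepsilon$ with $K_1\varepsilon^{1/\alpha}\leqslant r_0$ and $\varepsilon K_1^\alpha\leqslant\kappa$. If $a(\xi_0)\neq0$, then $|a-a(\xi_0)|\leqslant\kappa|a(\xi_0)|$ on $B(\xi_0,r(\xi_0))$, and \eqref{loc} gives
\[
cK_1|a(\xi_0)|^{2+1/\alpha}\leqslant r(\xi_0)^{-2}\int_{B(\xi_0,r(\xi_0))}\mathcal E\dd\xi .
\]
On this disc $2^{-1/\alpha}\leqslant r(\xi)/r(\xi_0)\leqslant2^{1/\alpha}$. Thus, for fixed $\xi$, the integral of $r(\xi_0)^{-2}$ over $\{\xi_0:|\xi-\xi_0|<r(\xi_0)\}$ is bounded by a constant depending only on $\alpha$. Integrating in $\xi_0$, using Fubini's theorem and taking $K_1$ large, we obtain (2).
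\end{proof}

Next we superpose two compressible configurations whose changes of volume cancel. We use \eqref{E} as the definition of $E$ also for displacements that do not preserve measure.

\begin{lem}\label{lemS}
Let $0<\theta<1$. Let $\eta^\pm$ be Lipschitz and vanish on the walls, let $\zeta^\pm:=y+\eta^\pm$ map $\overline\Omega$ into itself, and assume that
\begin{equation}\label{mix}
\theta\,\zeta^+_\#\mathrm dy+(1-\theta)\,\zeta^-_\#\mathrm dy=\mathrm dy .
\end{equation}
Then there are $\varpi^N\in\X$ such that, as $N\to\infty$,
\[
E(\varpi^N)\to\theta E(\eta^+)+(1-\theta)E(\eta^-),\qquad \big\|\min_\pm|\varpi^N-\eta^\pm|\big\|_\infty\to0 .
\]
\end{lem}

\begin{proof}
We work in line coordinates. The affine map $L_\delta(\xi,s):=(\xi,\delta+(1-2\delta/h)s)$ sends $\Omega$ onto $\Omega_\delta:=\{\delta<s<h-\delta\}$. Replace $\zeta^\pm$ by $L_\delta\circ\zeta^\pm\circ L_\delta^{-1}$ on $\Omega_\delta$ and by the identity elsewhere. This preserves \eqref{mix}. As $\delta\to0$, the new displacements converge uniformly to $\eta^\pm$ and their energies converge to $E(\eta^\pm)$. By a diagonal argument we may therefore assume that $\eta^\pm=0$ outside $\Omega_\delta$ and that $\zeta^\pm$ maps $\overline{\Omega_\delta}$ into itself, for a fixed $\delta>0$.

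Divide the $\xi_1$-circle into $N$ cells of length $\ell=2\pi L_1/N$. Identify each cell with $[-\theta\ell,(1-\theta)\ell]$, and give the sign $+$ to its left part $[-\theta\ell,0)$ and the sign $-$ to the rest. For $0\leqslant\tau\leqslant1$ define on each cell
\[
\sigma_\tau(t):=\begin{cases}(t+\tau\theta\ell)/\theta-\tau\theta\ell,&-\tau\theta\ell\leqslant t<0,\\ t/(1-\theta)-\tau\theta\ell,&0\leqslant t\leqslant\tau(1-\theta)\ell,\\ t,&\text{otherwise.}\end{cases}
\]
The first two branches both cover $[-\tau\theta\ell,\tau(1-\theta)\ell]$, with densities $\theta$ and $1-\theta$. Hence $\sigma_\tau$ preserves measure. Also $\sigma_0(t)=t$, and $\tau\mapsto\sigma_\tau(t)$ is Lipschitz with constant $\ell$. Put
\[
\Sigma(\xi,s):=(\sigma_{\tau(s)}(\xi_1),\xi_2,s),\qquad\tau(s):=\min\{1,s/\delta,(h-s)/\delta\},
\]
and let $y+\varpi^N:=\zeta^\pm\circ\Sigma$ on the lines of sign $\pm$.

Outside $\Omega_\delta$ this map equals $\Sigma$ and preserves measure. Inside $\Omega_\delta$, $\Sigma$ sends the measure carried by the lines of sign $+$ to $\theta\,\mathrm dy$, and that carried by the other lines to $(1-\theta)\,\mathrm dy$. So $\varpi^N\in\X$ by \eqref{mix}.

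Finally, $\varpi^N=\eta^\pm\circ\Sigma+(\Sigma-y)$. The last term is horizontal and of size at most $\ell$. Its $D$-derivative vanishes in $\Omega_\delta$ and is at most $\ell/\delta$ elsewhere. Hence $|\varpi^N-\eta^\pm|\leqslant C\ell$ on the lines of sign $\pm$, and
\[
E(\varpi^N)=\theta E(\eta^+)+(1-\theta)E(\eta^-)+O(\ell^2/\delta).\qedhere
\]
\end{proof}

The last lemma collects necessary conditions for weak minimality. For $\eta\in\Hk$ we write
\[
\zeta:=y+\eta,\quad F:=\nabla\zeta,\quad[X,Y]:=DX\cdot Y-X\cdot DY,\quad\omega_{ij}:=[\partial_i\zeta,\partial_j\zeta],
\]
and
\[
Q(w):=\int_\Omega\Big(m|FDw|^2+m\sum_{i,j}\omega_{ij}w_iDw_j-g\bar\rho'w_3(Fw)_3\Big)\dd y .
\]
Since $F\in H^2$ and $\omega_{ij}\in H^1$, the form $Q$ is continuous on $H^1_0(\Omega)$.

\begin{lem}\label{lemV}
Let $\eta\in\Hk$ be weakly minimal.
\begin{enumerate}
\item[(1)] There is a horizontally periodic $P\in H^2(\Omega)$ such that, with $H:=(\nabla^2P)\circ\zeta$,
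\begin{equation}\label{EL}
mD^2\eta=(\nabla P)\circ\zeta+g\bar\rho e_3,\qquad mD^2F=HF+g\bar\rho'\,e_3\otimes e_3 .
\end{equation}
\item[(2)] If $\mathbf k$ is a constant unit vector with $\mathbf k\cdot\vec n=0$, then $Q(v)\geqslant0$ for all $v\in H^1_0(\Omega)$ with $v\cdot\mathbf k=0$.
\item[(3)] Let $T:=\partial_3\zeta$ and $V:=g\bar\rho'/m$. On every field line,
\[
q(\varphi):=\int_0^h\big(|T|^2\varphi'^2-VT_3\varphi^2\big)\dd s\geqslant0\quad\text{for all }\varphi\in H^1_0(0,h).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $\phi_t$ be the flow of a divergence-free field $w\in C_c^\infty(\Omega)$. Then $\eta_t:=\zeta\circ\phi_t-y$ lies in $\Hk$ and tends to $\eta$ in $H^k$ as $t\to0$. Put $n_t:=(D\phi_t)\circ\phi_t^{-1}$ and $\rho_t:=\bar\rho((\phi_t^{-1})_3)$. A change of variables gives
\[
E(\eta_t)=\int_\Omega\Big(\frac m2|Fn_t|^2+g\rho_t\zeta_3\Big)\dd y+\mathrm{const},
\]
where $\partial_tn_t=n_t\cdot\nabla w-w\cdot\nabla n_t$, $\partial_t\rho_t=-w\cdot\nabla\rho_t$ and $n_0=\vec n$. This is a $C^2$ function of $t$ with a local minimum at $0$.

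Let $\Gamma:=F^{\mathrm T}D\zeta$. Then $D\Gamma=F^{\mathrm T}D^2\eta+\nabla|D\zeta|^2/2$ and $\partial_i\Gamma_j-\partial_j\Gamma_i=\omega_{ij}$. The first derivative at $t=0$ is
\[
\int_\Omega(m\Gamma\cdot Dw+g\bar\rho\,w\cdot\nabla\zeta_3)\dd y=-\int_\Omega F^{\mathrm T}(mD^2\eta-g\bar\rho e_3)\cdot w\dd y .
\]
It vanishes for all $w$, so $F^{\mathrm T}(mD^2\eta-g\bar\rho e_3)$ is the gradient of a periodic function, which we write as $P\circ\zeta$. This is the first equation in \eqref{EL}, and it shows that $P\in H^2$. The second equation follows by differentiation.

The second derivative at $t=0$ is
\[
\int_\Omega\Big(m|FDw|^2+m\Gamma\cdot(Dw\cdot\nabla w-w\cdot\nabla Dw)+g\zeta_3\,w\cdot\nabla(w\cdot\nabla\bar\rho)\Big)\dd y .
\]
Integration by parts turns this into $Q(w)$. Thus $Q(w)\geqslant0$ for divergence-free $w\in C_c^\infty(\Omega)$.

For (2) we may assume that $v\in C_c^\infty(\Omega)$. If $\sum_j\chi_j(\xi)^2=1$, then $Q(v)=\sum_jQ(\chi_jv)$. So we may also assume that $v$ is supported in a thin tube of field lines, on which $\mathbf k\cdot y$ is single-valued. The fields
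\[
w_N:=N^{-1}\nabla\times\big(\sin(N\mathbf k\cdot y)\,v\times\mathbf k\big)
\]
are divergence-free. Since $D(\mathbf k\cdot y)=0$,
\[
w_N=\cos(N\mathbf k\cdot y)v+O(1/N),\qquad Dw_N=\cos(N\mathbf k\cdot y)Dv+O(1/N).
\]
By the Riemann--Lebesgue lemma $Q(w_N)\to Q(v)/2$, which proves (2).

For (3), choose $\mathbf k$ horizontal and orthogonal to $\vec n_\h$, and take $v=\chi(\xi)\varphi(s)e_3$. Then $Q(v)=m\int_{\T}\chi^2q(\varphi)\dd\xi$. Since $\chi$ is arbitrary and $T$ is continuous, (3) follows.
\end{proof}

Applied to $\eta=0$, assertion (3) recovers from \eqref{mN} the fact that
\begin{equation}\label{below}
0\text{ is not weakly minimal if }|\bar M_3|<\mN .
\end{equation}

\subsection{Proof of Theorem \ref{thm1}}\label{ss1}

(1) \emph{A minimal $\eta\in\XL$ vanishes.} This step uses only the boundedness of $\bar\rho$. Fix $j\in\{1,2\}$, put $\zeta:=y+\eta$, and define
\[
\mathcal F(f):=\int_\Omega D\eta_j\,D(f\circ\zeta)\dd y .
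\]
As $\zeta$ is bi-Lipschitz, $\mathcal F$ is a bounded linear functional on $H^1_0(\Omega)$.

Let $f\in C_c^\infty(\Omega)$. For small $t$, let $\phi_t$ be the inverse of the diffeomorphism $x\mapsto x-tf(x)e_j$. Then
\[
(\phi_t)_\#\mathrm dx=(1-t\partial_jf)\,\mathrm dx,\qquad\phi_t=x+tfe_j+O(t^2)\ \text{ in }C^1 .
\]
For a horizontal vector $b$ put $\zeta^b(y):=\zeta(y+b)-b$. This map preserves measure, and its displacement $\eta(\cdot+b)$ has the same energy as $\eta$. The maps
\[
\zeta^+:=\phi_t\circ\zeta,\qquad\zeta^-:=\phi_{-t}\circ\zeta^b
\]
satisfy \eqref{mix} exactly, with $\theta=1/2$. Since $\phi_{\pm t}$ does not change heights,
\begin{align*}
E(\eta^+)&=E(\eta)+mt\,\mathcal F(f)+O(t^2),\\
E(\eta^-)&=E(\eta)-mt\,\mathcal F(f(\cdot-b))+O(t^2).
\end{align*}
There is $b_0>0$, independent of $f$, such that for $|b|<b_0$ and small $|t|$ both $\eta^\pm$ lie in the interior of the uniform ball on which $\eta$ minimizes $E$. Lemma \ref{lemS} then gives $E(\eta^+)+E(\eta^-)\geqslant2E(\eta)$. As $t$ may have either sign,
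\[
\mathcal F(f)=\mathcal F(f(\cdot-b)).
\]
By iteration this holds for all horizontal $b$. Averaging in $b$, we find $\mathcal F(f)=\mathcal F(\bar f)$, where $\bar f(x_3)$ is the horizontal mean of $f$.

The map $\phi_t$ built from $\bar f$ preserves measure. So the corresponding $\eta^+$ itself lies in $\X$, and minimality gives $\mathcal F(\bar f)=0$. Hence $\mathcal F=0$ on $H^1_0(\Omega)$. Taking $f=\eta_j\circ\zeta^{-1}$, we obtain $D\eta_j=0$.

Thus $\eta_\h=0$. Each $\zeta_3(y_\h,\cdot)$ is then an increasing homeomorphism of $[0,h]$. Preservation of measure gives $\partial_3\zeta_3=1$, and so $\eta=0$.

(2) \emph{Sufficiency.} If $|\bar M_3|>\mN$, then for uniformly small $\psi\in H^1_0(0,h)$,
\[
I(\psi)\geqslant\frac{m-\lambda\mN^2}2\int_0^h\psi'^2\dd s-C\|\psi\|_\infty\int_0^h\psi^2\dd s\geqslant c\int_0^h\psi'^2\dd s .
\]
By \eqref{EI}, $0$ is a strict minimum, as in \cite{JJ}. If $|\bar M_3|=\mN$, then \eqref{EI} and \eqref{conv} give
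\begin{equation}\label{low}
E(\varpi)\geqslant\int_{\T}\big(W(a_\varpi)+c\,\mathcal E\big)\dd\xi\quad\text{for }\varpi\in\X,\ \|\varpi_3\|_\infty\leqslant\delta_0,
\end{equation}
where $\mathcal E$ is defined as in Lemma \ref{lemW} with $a=a_\varpi$. If $W\geqslant0$ near $0$, strict minimality follows from Lemma \ref{lemW}(1).

(3) \emph{Necessity.} By \eqref{below}, it remains to consider $|\bar M_3|=\mN$ when $W(a)<0$ for arbitrarily small values of $a$. Fix such an $a$ and let $\psi^+:=\Psi_a$. Let $S^+$ be the inverse of $s\mapsto s+\psi^+(s)$, and put
\[
S^-(z):=\frac{z-\theta S^+(z)}{1-\theta}.
\]
For small $\theta$ this is an increasing bijection of $[0,h]$. Its inverse has the form $s+\psi^-(s)$ with $\|\psi^-\|_{W^{1,\infty}}\leqslant C\theta$. The displacements $\eta^\pm:=\psi^\pm(y_3)e_3$ satisfy \eqref{mix}, because $\zeta^\pm_\#\mathrm dy$ has density $(S^\pm)'$. The argument for \eqref{EI} therefore gives
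\begin{align*}
\theta E(\eta^+)+(1-\theta)E(\eta^-)&=|\T|\big(\theta I(\psi^+)+(1-\theta)I(\psi^-)\big)\\
&\leqslant|\T|\,\theta I(\psi^+)+C\theta^2 .
\end{align*}
This is negative for small $\theta$. By Lemma \ref{lemS} there is $\varpi\in\X$ with $\|\varpi\|_\infty\leqslant C|a|$ and $E(\varpi)<0$. Hence $0$ is not minimal. \qed

\subsection{Proof of the first assertion in Theorem \ref{thm2}}

By the hypothesis on $W$ and Lemma \ref{lemW}(2) with $K$ large, we can choose $\varepsilon$ so that
\[
\int_{\T}W(a_\varpi)\dd\xi\geqslant-\frac c2\int_{\T}\mathcal E\dd\xi ,
\]
where $c$ is the constant in \eqref{low}. Then $E(\varpi)\geqslant\frac c2\int_{\T}\mathcal E\dd\xi$, which is positive for $\varpi\neq0$ by Lemma \ref{lemW}(1). For $\alpha=1$ the hypothesis on $W$ follows from \eqref{W3}. \qed

\subsection{Proof of the second assertion in Theorem \ref{thm2}}

We displace a plate of field lines of thickness about $r$ by the height $a$, and restore incompressibility by a generating function. Here $a$ is small and has the sign given in the hypothesis. All constants are independent of $a$ and $r$.

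(1) \emph{The plate.} Rotate the horizontal axes so that $\vec n=(0,\nu,1)$, and work in $\mathbb R^2\times[0,h]$. Write $\nabla'$ for the gradient in the second and third variables. Fix $\ell\in(0,1)$ so small that $[-\ell,\ell]^2$ embeds in $\T$, and let $0<r<\ell/2$. Fix $\chi_0\in C_c^\infty(-1,1)$ with $0\leqslant\chi_0\leqslant1$ and $\chi_0=1$ on $[-1/2,1/2]$. Set
\[
A(y):=a\,\chi_0(y_1/r)\,\chi_0\big((y_2-\nu y_3)/\ell\big),\qquad G(y):=y_3+\Psi_{A(y)}(y_3).
\]
Then $DA=0$ and $G\in C^2$, and by Lemma \ref{lemL},
\[
|\nabla'(G-y_3)|+|\nabla'^2G|\leqslant C|a| .
\]
So $G(y_\h,\cdot)$ is a diffeomorphism of $[0,h]$. We denote its inverse by $z\mapsto z+\sigma(y_\h,z)$. The function $\sigma$ is $C^2$ and is supported in $\{|y_1|\leqslant r,\ |y_2-\nu z|\leqslant\ell\}$. With $d(z):=z(h-z)$,
\[
|\sigma|\leqslant C|a|d,\qquad|\nabla'\sigma|+|\nabla'^2\sigma|\leqslant C|a|,\qquad|\partial_1\sigma|\leqslant C|a|/r .
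\]
Consequently $\Theta^0:=\int_{-\infty}^{y_1}\sigma(t,y_2,z)\dd t$ satisfies
\[
|\Theta^0|\leqslant C|a|rd,\qquad|\nabla'\Theta^0|+|\nabla'^2\Theta^0|\leqslant C|a|r .
\]

(2) \emph{The cut-off.} Let $\varrho:=(r^2+y_1^2)^{1/2}$, and put
\begin{gather*}
\chi:=\chi_0(y_1/\ell)\big(1-\chi_0(d/\varrho)\big),\qquad\Theta:=\chi\Theta^0,\\
\tau:=\partial_1\Theta-\sigma=(\chi-1)\sigma+\Theta^0\partial_1\chi .
\end{gather*}
The function $\Theta$ is $C^2$ and vanishes near the walls. Both $\Theta$ and $\tau$ are supported in the tube $\mathcal T:=\{|y_1|\leqslant\ell,\ |y_2-\nu z|\leqslant\ell\}$. In $\mathcal T$ we have $|\nabla^j\chi|\leqslant C\varrho^{-j}$ for $j=1,2$. For a suitable fixed $C_0$, we also have $\chi=1$ outside $Z:=\{d\leqslant C_0\varrho\}$. Since $\varrho\leqslant2r$ on the support of $\sigma$, the product rule gives
\begin{equation}\label{bds}
\begin{gathered}
|\tau|+|\partial_z\Theta|\leqslant C|a|r,\qquad|\partial_1^2\Theta|\leqslant C|a|/r,\\
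|\nabla'\tau|+|\nabla'\partial_z\Theta|\leqslant C\mathsf b,\qquad\text{where }\mathsf b:=|a|r(1+\varrho^{-1}\mathbf 1_Z).
\end{gathered}
\end{equation}
The vertical sections of $Z$ have length at most $C\varrho$. Therefore
\begin{equation}\label{log}
\mathsf b\leqslant C|a|,\qquad\int_{\mathcal T}\mathsf b^2\leqslant Ca^2r^2\Big(1+\int_{-\ell}^\ell\frac{\mathrm dy_1}{\varrho}\Big)\leqslant Ca^2r^2\log\frac1r .
\end{equation}

(3) \emph{The map.} We have $|\nabla'\partial_1\Theta|=|\nabla'(\sigma+\tau)|\leqslant C|a|$. Hence
\[
(y_\h,z)\mapsto(y_1,y_2,z+\partial_1\Theta)\quad\text{and}\quad(y_\h,z)\mapsto(y_1+\partial_z\Theta,y_2,z)
\]
are $C^1$ diffeomorphisms of the layer with the same Jacobian $1+\partial_1\partial_z\Theta\in[1/2,2]$. So the relation
\[
\zeta(y_1,y_2,z+\partial_1\Theta)=(y_1+\partial_z\Theta,y_2,z)
\]
defines a volume-preserving $C^1$ diffeomorphism $\zeta=y+\varpi$. It is the identity near the walls and outside $\mathcal T$. As $\mathcal T$ embeds in $\overline\Omega$, we may extend $\varpi$ periodically.

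Below, functions of $(y_\h,z)$ are evaluated at $z=\zeta_3(y)$. We have $\varpi_1=\partial_z\Theta$, $\varpi_2=0$ and $|\nabla'\zeta_3|\leqslant C$. From $z+\sigma=y_3-\tau$ we get
\[
\phi:=\varpi_3-\Psi_A=G(y_\h,y_3-\tau)-G(y).
\]
Since $D=\nu\partial_2+\partial_3$, \eqref{bds} yields
\begin{equation}\label{bds2}
|\phi|\leqslant C|a|r,\qquad|D\varpi_1|+|D\phi|\leqslant C\mathsf b .
\end{equation}
Using also $\partial_1\zeta_3=-\partial_1^2\Theta/(1+\partial_1\partial_z\Theta)$, we find
\begin{equation}\label{hol}
\|\varpi\|_\infty+\|D\varpi\|_\infty\leqslant C|a|,\quad\|\nabla\varpi\|_\infty\leqslant\frac{C|a|}r,\quad\|\varpi\|_{C^{0,\alpha}}\leqslant\frac{C|a|}{r^{\alpha}},
\end{equation}
where the last bound follows by interpolation.

(4) \emph{The energy.} By \eqref{ode} and Taylor's formula, on each field line
\[
I(\Psi_A+\phi)\leqslant W(A)+\Lambda(A)\int_0^h\phi\dd s+C\int_0^h|D\phi|^2\dd s .
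\]
Here $|\Lambda(A)|\leqslant Ca^2$, and $\Lambda(A)=0$ for $|y_1|>r$. So the middle term contributes at most $C|a|^3r^2$ to $E$. Moreover $W(A)\leqslant0$ everywhere, and $A=a$ on a set of lines of area $r\ell$. From \eqref{EI}, \eqref{log} and \eqref{bds2} we conclude that
\[
E(\varpi)\leqslant-c|a|^pr+Ca^2r^2\log\frac1r .
\]
Note that $p\geqslant3$ by \eqref{W3}. Choose $r=|a|^\beta$ with $p-2<\beta<1/\alpha$. For small $a$ we get $E(\varpi)<0$, while $\|\varpi\|_{C^{0,\alpha}}+\|D\varpi\|_\infty\to0$ by \eqref{hol}.

Finally we mollify $\Theta$. This changes $\Theta$ arbitrarily little in $C^2$, hence $\varpi$ arbitrarily little in $C^1$. The resulting $\varpi$ is smooth and lies in every $\Hk$. \qed

\subsection{Proof of Theorem \ref{thm3}}

The statement on the flat state follows from \eqref{below}, Theorem \ref{thm1}, Theorem \ref{thm2}(1) with $\alpha=1$, and the embedding $H^3\subset C^1$. In cases (1)--(3) it suffices to prove that $\eta_\h=0$, since then $\partial_3\zeta_3=\det F=1$.

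\medskip\noindent\emph{Case (1).} By \eqref{EL}, $\nabla P$ is independent of $x_2$. As $P$ is periodic, $\partial_2P=0$. Hence $D^2\eta_2=0$, so $\eta_2=0$ and $(Fw)_2=w_2$ for every $w$. Define
\[
\mathcal B(X,Y):=\int_\Omega(mDX\cdot DY+HX\cdot Y)\dd y .
\]
This form is continuous on $H^1_0$, because $H\in L^2$. Substituting for $HF$ from \eqref{EL} and integrating by parts once along the field lines, we find $\mathcal B(Fw,Fw)=Q(w)$. Multiplication by $F$ is an isomorphism of $H^1_0$. So Lemma \ref{lemV}(2) with $\mathbf k=e_2$ shows that $\mathcal B$ is non-negative on $\mathcal V:=\{X\in H^1_0:X_2=0\}$.

The field $X:=\partial_1\eta$ lies in $\mathcal V$, and $mD^2X=H(e_1+X)$ by \eqref{EL}. Thus
\[
\mathcal B(X,Y)=-\int_\Omega He_1\cdot Y\dd y\quad\text{for all }Y\in\mathcal V .
\]
In particular, since $X=\partial_1\zeta-e_1$,
\[
\mathcal B(X,X)=\int_\Omega\big((\partial_1^2P)\circ\zeta-\partial_1((\partial_1P)\circ\zeta)\big)\dd y=0,
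\]
by periodicity and preservation of measure. The Cauchy--Schwarz inequality for $\mathcal B$ gives $\mathcal B(X,Y)=0$ for all $Y\in\mathcal V$. Hence $\partial_1^2P=0$, and $\partial_1P=0$ by periodicity. Then $D^2\eta_1=0$, so $\eta_1=0$.

\medskip\noindent\emph{Case (2).} Write $\varepsilon:=\varepsilon_0$, and let the index $i$ range over $1,2$. On a fixed field line, $\|\cdot\|$ denotes the norm of $L^2(0,h)$. On almost every line $F\in H^2(0,h)$. We use $T$, $V$ and $q$ from Lemma \ref{lemV}(3), and write $q(\cdot,\cdot)$ for the bilinear form of $q$.

\emph{Step 1: identities and estimates on one line.} Decompose
\[
\partial_i\zeta=Y_i+\beta_iT,\qquad\beta_i:=\partial_i\eta_3/T_3 .
\]
Then $Y_i=e_i+d_i$ is horizontal, with $d_i=\partial_i\eta_\h-\beta_iT_\h$, and $\beta_i$ vanishes on the walls. With the $2\times2$ matrix $d:=(d_1,d_2)$, the condition $\det F=1$ reads
\begin{equation}\label{det}
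T_3\det(\mathrm{Id}+d)=1 .
\end{equation}
Put
\[
f_i:=[T,Y_i]=DT_i+r_i,\qquad r_i:=DT_\h\cdot d_i-T_\h\cdot Dd_i .
\]
The definition of $\omega_{i3}$, the equation \eqref{EL} and the symmetry of $H$ give
\begin{equation}\label{om}
|T|^2D\beta_i=\omega_{i3}+f_i,\qquad D\omega_{i3}=-VT_3\beta_i,\qquad D\omega_{12}=0 .
\end{equation}
Consequently
\begin{equation}\label{qf}
q(\beta_i,\varphi)=\int_0^hf_i\varphi'\dd s\quad\text{for all }\varphi\in H^1_0(0,h).
\end{equation}
Since $q\geqslant0$, we may define
\[
N^2:=\|D\nabla\eta_\h\|^2+q(\beta_1)+q(\beta_2),\quad\mathcal N^2:=\int_{\T}N^2\dd\xi<\infty,\quad\vartheta:=\sup_s|\nabla\eta_\h| .
\]
We shall prove that $\mathcal N^2\leqslant C\varepsilon\mathcal N^2$.

Clearly $\vartheta\leqslant\varepsilon$. Also $\vartheta\leqslant CN$, because $\nabla_\h\eta_\h$ vanishes at the ends of the line and $D\eta_\h$ has mean value zero on it. From $|\beta_i|\leqslant C\varepsilon$ and the definition of $q$ we obtain the first of the following bounds, and the second is a consequence:
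\begin{equation}\label{db}
\|D\beta_i\|\leqslant C(\varepsilon+N),\qquad\vartheta\|D\beta_i\|\leqslant C\varepsilon N .
\end{equation}
Let $O_*$ stand for any function with $\|O_*\|\leqslant C\varepsilon N$. We have $|d|+|T_3-1|\leqslant C\vartheta$ by \eqref{det}. Differentiating in turn the formula for $d_i$, the relation \eqref{det} and the identity $\partial_i\eta_3=\beta_iT_3$, and using \eqref{db}, we get
\begin{equation}\label{Os}
\begin{gathered}
Dd_i=D\partial_i\eta_\h+O_*,\qquad DT_3=-D\operatorname{div}_\h\eta_\h+O_*,\\
D\beta_i=D\partial_i\eta_3+O_*,\qquad\|r_i\|\leqslant C\vartheta N,\qquad\|f_i\|\leqslant CN .
\end{gathered}
\end{equation}

\emph{Step 2: the horizontal divergence.} Taking $\varphi=\beta_i$ in \eqref{qf} and using \eqref{db} and \eqref{Os}, we find
\[
q(\beta_i)=\int_0^h\partial_3D\eta_i\,\partial_iD\eta_3\dd s+O(\varepsilon N^2).
\]
On the walls $\nabla_\h\eta=0$, so there $T_3=1$ and $D\eta_3=0$. Hence we may integrate by parts:
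\begin{align*}
\sum_i\int_\Omega\partial_3D\eta_i\,\partial_iD\eta_3\dd y&=\int_\Omega D\operatorname{div}_\h\eta_\h\;DT_3\dd y\\
&=-\|D\operatorname{div}_\h\eta_\h\|_0^2+O(\varepsilon\mathcal N^2).
\end{align*}
Therefore
\begin{equation}\label{div}
\int_{\T}\big(q(\beta_1)+q(\beta_2)\big)\dd\xi+\|D\operatorname{div}_\h\eta_\h\|_0^2\leqslant C\varepsilon\mathcal N^2 .
\end{equation}

\emph{Step 3: the horizontal curl.} We expand $\omega_{12}=[Y_1+\beta_1T,Y_2+\beta_2T]$. By \eqref{db} and \eqref{Os},
\[
[Y_1,Y_2]=D(\partial_1\eta_2-\partial_2\eta_1)+O_*,\qquad[\beta_1T,Y_2]=\beta_1f_2+D\beta_1\,T_\h\cdot Y_2=O_* ,
\]
and likewise $[Y_1,\beta_2T]=O_*$. The remaining term is
\[
J:=[\beta_1T,\beta_2T]=|T|^2(\beta_2D\beta_1-\beta_1D\beta_2).
\]
If $N\geqslant\varepsilon$, then $J=O_*$ by \eqref{db}. If $N<\varepsilon$, then $\|D\beta_i\|\leqslant C\varepsilon$, and by \eqref{om},
\[
J=\beta_2f_1-\beta_1f_2+J_0,\qquad J_0:=\beta_2\omega_{13}-\beta_1\omega_{23},\qquad DJ_0=f_2D\beta_1-f_1D\beta_2 .
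\]
As $J_0$ vanishes at $s=0$, we get $|J_0|\leqslant C\varepsilon N$, and again $J=O_*$.

Thus $D(\partial_1\eta_2-\partial_2\eta_1)=\omega_{12}+O_*$. The left side has mean value zero on the line, and $\omega_{12}$ is constant on it. Hence the left side is itself $O_*$. On $\T$, the divergence and the curl of a vector field control its gradient in $L^2$. Together with \eqref{div} this gives
\begin{equation}\label{grad}
\|\nabla_\h D\eta_\h\|_0^2\leqslant C\varepsilon\mathcal N^2 .
\end{equation}

\emph{Step 4: the vertical derivative.} Let $\bar f(\xi)$ be the mean value of $(f_1,f_2)$ on the line $\xi$. In \eqref{qf}, $\varphi'$ is an arbitrary function of mean value zero. So the Cauchy--Schwarz inequality for $q$ gives $\|f_i-\bar f_i\|^2\leqslant Cq(\beta_i)$. By \eqref{Os}--\eqref{grad},
\begin{equation}\label{dd}
D^2\eta_\h=DT_\h+\vec n_\h\cdot\nabla_\h D\eta_\h=\bar f(\xi)+\mathcal R,\qquad\|\mathcal R\|_0^2\leqslant C\varepsilon\mathcal N^2 .
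\end{equation}
By \eqref{EL}, $m\int_\Omega D^2\eta_\h\dd y=\int_\Omega\nabla_\h P\dd x=0$. Hence $|\int_{\T}\bar f\dd\xi|\leqslant C\|\mathcal R\|_0$. Multiplying \eqref{dd} by $s(h-s)$ and integrating in $s$, we get
\[
\frac{h^3}6\bar f=\int_0^h(2s-h)D\eta_\h\dd s-\int_0^hs(h-s)\mathcal R\dd s .
\]
The $\xi$-gradient of the first integral is controlled by \eqref{grad}. So Poincar\'e's inequality on $\T$ yields $\|\bar f\|_{L^2(\T)}^2\leqslant C\varepsilon\mathcal N^2$. Now \eqref{dd} gives $\|D\partial_3\eta_\h\|_0^2\leqslant C\varepsilon\mathcal N^2$.

Adding this to \eqref{div} and \eqref{grad}, we obtain $\mathcal N^2\leqslant C\varepsilon\mathcal N^2$. For small $\varepsilon_0$ it follows that $\mathcal N=0$. Then $\vartheta=0$ on almost every line, and $\eta_\h=0$.

\medskip\noindent\emph{Case (3).} Here $D=\partial_3$. Put
\[
\varpi(y):=\big(\tfrac12\eta_\h(2y_\h,y_3),\ \eta_3(2y_\h,y_3)\big).
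\]
The map $y+\varpi$ is conjugate to $\zeta$ by a horizontal dilation, so $\varpi\in\Hk$. Also $\|\varpi\|_\infty\leqslant\|\eta\|_\infty$, and $E(\varpi)=E(\eta)-\frac{3m}8\|\partial_3\eta_\h\|_0^2$. Since $\eta$ is a minimizer, $\eta_\h=0$. \qed

\section{Extension to the stratified magnetic RT problem}\label{sec4}

Let now $\bar\rho=\rho_-$ for $y_3<l$ and $\bar\rho=\rho_+$ for $y_3>l$, where $0<l<h$ and $\gamma:=g(\rho_+-\rho_-)>0$. Formulas \eqref{E} and \eqref{EI} remain valid. The threshold is given by $m_{\mathrm S}^2=\gamma l(h-l)/(\lambda h)$, see \cite{W2}. The flat state is treated in \cite[Theorem 3.2]{JJ} for $|\bar M_3|\neq m_{\mathrm S}$.

\begin{thm}
\begin{enumerate}
\item[(1)] Every minimal $\eta\in\XL$ vanishes. If $|\bar M_3|<m_{\mathrm S}$, no state in $\XL$ is minimal.
\item[(2)] If $|\bar M_3|\geqslant m_{\mathrm S}$, there is $\varepsilon>0$ such that $E(\varpi)>0$ for every non-zero $\varpi\in\X$ with $\|\varpi_3\|_\infty+\|\varpi_3(\cdot,l)\|_{C^{0,1}(\T)}\leqslant\varepsilon$.
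\end{enumerate}
\end{thm}

\begin{proof}
With $t:=|s-l|$ we have $U(s,\tau)=\gamma(\tau-t)_+$ for $s<l$, and $U(s,\tau)=\gamma(-\tau-t)_+$ for $s>l$. Let $\psi_0$ be linear on $[0,l]$ and on $[l,h]$, with $\psi_0(0)=\psi_0(h)=0$ and $\psi_0(l)=1$. Then $\lambda m_{\mathrm S}^2\int_0^h\psi_0'^2\dd s=\gamma$.

(1) Step (1) of Section \ref{ss1} applies unchanged and gives the first statement. If $|\bar M_3|<m_{\mathrm S}$, then for small $a>0$,
\[
I(a\psi_0)=\frac{\gamma a^2}2\Big(\frac{\bar M_3^2}{m_{\mathrm S}^2}-\frac1{1+a/l}\Big)<0 .
\]
We repeat step (3) of Section \ref{ss1} with $\psi^+=a\psi_0$. The bound $I(\psi^-)\leqslant C\theta^2$ needed there holds because $U\geqslant0$. Hence $0$ is not minimal.

(2) Let $\psi\in H^1_0(0,h)$ with $\|\psi\|_\infty\leqslant\varepsilon$. Write $\psi=a\psi_0+\phi$ with $a:=\psi(l)$, and put $b:=\|\phi'\|_{L^2(0,h)}$. As $\phi'$ is orthogonal to $\psi_0'$,
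\[
\frac m2\int_0^h\psi'^2\dd s\geqslant\frac\gamma2a^2+\frac m2b^2 .
\]
We have $|\phi|\leqslant b\sqrt t$. If $U(s,\psi)\ne0$, then $t\leqslant|\psi|\leqslant|a|+b\sqrt t$, and so $t\leqslant t_*:=\min\{\varepsilon,2|a|+b^2\}$. On one side of the interface $U\leqslant\gamma(|a|-t)_++\gamma|\phi|$, and on the other side $U\leqslant\gamma|\phi|$. Therefore
\[
\int_0^hU(s,\psi)\dd s\leqslant\frac\gamma2a^2+2\gamma bt_*^{3/2}\leqslant\frac\gamma2a^2+Cb|a|^{3/2}+C\varepsilon b^2 ,
\]
where the last step distinguishes the cases $b^2\leqslant|a|$ and $b^2>|a|$. For small $\varepsilon$ we obtain
\[
I(\psi)\geqslant\frac m4b^2-C|a|^3 .
\]
The family $\Psi_a:=a\psi_0$ satisfies \eqref{fam}. With $a(\xi):=\varpi_3(\xi,l)$ and $\mathcal E$ as in Lemma \ref{lemW}, formula \eqref{EI} gives
\[
E(\varpi)\geqslant\int_{\T}\Big(\frac m4\mathcal E-C|a|^3\Big)\dd\xi .
\]
By Lemma \ref{lemW} with $\alpha=1$, the right-hand side is positive if $\varepsilon$ is small and $\varpi\neq0$.
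\end{proof}

\end{document}
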